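\documentclass{article}
\usepackage[a4paper, total={6.5in, 10in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\csp}{\mathrm{CSP}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rP}{\mathrel{\mathsf{P}}}
\newcommand{\rR}{\mathrel{\mathsf{R}}}
\newcommand{\rS}{\mathrel{\mathsf{S}}}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Quasi J\'onsson Operations Imply Bounded Strict Width\\
(Z\'adori's conjecture for fo-expansions of finitely bounded homogeneous cores)}
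\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barto proved, confirming a conjecture of Z\'adori, that a finite structure with finitely many relations has a near-unanimity polymorphism whenever it has a chain of J\'onsson polymorphisms. For infinite structures, chains of quasi J\'onsson operations have been shown to give the weaker property of bounded width, under assumptions such as free amalgamation or finite duality.

We determine the exact reach of Barto's theorem among $\omega$-categorical structures with finitely many relations. Such a structure has a quasi near-unanimity polymorphism if and only if it has a chain of quasi J\'onsson polymorphisms and its model-complete core is interdefinable with a finitely bounded homogeneous structure. In particular, quasi J\'onsson operations imply bounded strict width, and hence tractability, for all finite-signature first-order expansions of finitely bounded homogeneous cores. Without finite boundedness they do not even imply decidability.
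\end{abstract}

\section{Introduction}

Fix a relational structure $\bB$ with finitely many relations. The constraint satisfaction problem $\csp(\bB)$ asks whether a given conjunction of atomic formulas can be satisfied in $\bB$. For finite $\bB$, the complexity of this problem is governed by the identities that hold among the polymorphisms of $\bB$~\cite{Bulatov,Zhuk}.

Two classical systems of identities are tied to local consistency. A near-unanimity polymorphism characterises \emph{bounded strict width}: once enough local consistency has been established, a solution can be built greedily~\cite{FV}. A chain of J\'onsson operations, which expresses congruence distributivity, is a weaker condition for general algebras. Three questions were asked about a finite structure that has finitely many relations and is preserved by such a chain.
\begin{enumerate}
\item Can the chain be made directed?
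\item Does the structure have \emph{bounded width}, that is, does local consistency decide its CSP?
\item Does the structure have a near-unanimity polymorphism?
\end{enumerate}
All three answers are positive. They are due to Kazda, Kozik, McKenzie and Moore~\cite{KKMM}, to Barto and Kozik~\cite{BK}, and to Barto~\cite{Barto}, respectively. The last statement had been known as Z\'adori's conjecture.

Many natural problems need an infinite template. The standard example is acyclicity of digraphs, which is $\csp(\mathbb{Q};<)$. The algebraic approach extends to $\omega$-categorical templates, and the Bodirsky--Pinsker conjecture predicts a complexity dichotomy for those that are first-order reducts of finitely bounded homogeneous structures~\cite{Book}. Polymorphisms can no longer be assumed to be idempotent, so the identities take the following form.

\begin{definition}\label{def:ops}
An operation $f$ of arity at least $3$ is a \emph{quasi near-unanimity operation} if
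\[
f(y,x,\dots,x)\approx f(x,y,x,\dots,x)\approx\dots\approx f(x,\dots,x,y)\approx f(x,\dots,x).
\]
Ternary operations $J_1,\dots,J_{2n+1}$ form a \emph{chain of quasi J\'onsson operations} if $J_i(x,y,x)\approx J_i(x,x,x)$ for all $i$ and
\begin{align*}
J_1(x,x,y)&\approx J_1(x,x,x), & J_{2n+1}(x,y,y)&\approx J_{2n+1}(y,y,y),\\
J_{2i-1}(x,y,y)&\approx J_{2i}(x,y,y), & J_{2i}(x,x,y)&\approx J_{2i+1}(x,x,y)\qquad(1\le i\le n).
\end{align*}
Ternary operations $D_1,\dots,D_m$ form a \emph{chain of quasi directed J\'onsson operations} if
\begin{align}
D_1(x,x,y)&\approx D_1(x,x,x),\label{eq:first}\\
D_i(x,y,x)&\approx D_i(x,x,x) &&(1\le i\le m),\label{eq:mid}\\
D_i(x,y,y)&\approx D_{i+1}(x,x,y) &&(1\le i<m),\label{eq:link}\\
D_m(x,y,y)&\approx D_m(y,y,y).\label{eq:last}
\end{align}
\end{definition}

Progress on infinite templates has concerned the second question. Wrona~\cite{Wrona} proved that quasi directed J\'onsson operations give bounded width for first-order expansions of finitely bounded homogeneous symmetric binary cores with free amalgamation. Nagy, Pinsker and Wrona~\cite{NPW} obtained bounded width from quasi J\'onsson operations for first-order expansions of so-called $k$-neoliberal structures with finite duality. Neither theorem applies to expansions of $(\mathbb{Q};<)$, and neither produces a quasi near-unanimity operation. This paper is about the third question, which to our knowledge has remained open even for these two classes.

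\begin{question}[\textbf{Infinite-domain Z\'adori problem}]\label{q:main}
Let $\bB$ be an $\omega$-categorical structure with finitely many relations that is preserved by a chain of quasi J\'onsson operations. When is $\bB$ preserved by a quasi near-unanimity operation? Is it always so if $\bB$ is a first-order expansion of a finitely bounded homogeneous core?
\end{question}

The restriction to finitely many relations is needed already on a two-element domain.

\subsection{Finitely Bounded Homogeneous Cores}

A structure is \emph{homogeneous} if each isomorphism between two of its finite substructures is the restriction of an automorphism. A structure with finite signature is \emph{finitely bounded} if its finite substructures are described by finitely many forbidden induced substructures, called \emph{bounds}. An $\omega$-categorical structure is a \emph{model-complete core}, or just a \emph{core}, if each of its endomorphisms agrees with some automorphism on any given finite set. Every $\omega$-categorical structure is homomorphically equivalent to a core, unique up to isomorphism, and the two have the same CSP~\cite{Cores}.

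Any finitely bounded homogeneous structure becomes a finitely bounded homogeneous core once we add $\neq$ and the complements of its relations. The class of first-order expansions of such cores therefore allows orders, trees, equivalence relations and algebraicity. It contains the classes treated in~\cite{Wrona,NPW}, and it is the scope of the recent dichotomy of Dorochko and Wrona~\cite{DW}.

\subsection{Formulation of the Main Result}

We answer both parts of Question~\ref{q:main}.

\begin{theorem}\label{thm:main}
For an $\omega$-categorical structure $\bB$ with finitely many relations the following are equivalent.
\begin{enumerate}
\item $\bB$ is preserved by a quasi near-unanimity operation.
\item $\bB$ is preserved by a chain of quasi J\'onsson operations, and the core of $\bB$ is first-order interdefinable with a finitely bounded homogeneous structure.
\end{enumerate}
The condition on the core cannot be omitted: some homogeneous digraph is preserved by a chain of quasi J\'onsson operations and has an undecidable CSP.
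\end{theorem}

The substance of the theorem is the implication from 2 to 1. For a finite structure expanded by all singleton relations, it is Barto's theorem.

One case within the Bodirsky--Pinsker conjecture is left open. We do not know whether a first-order \emph{reduct} of a finitely bounded homogeneous structure can have quasi J\'onsson polymorphisms while its core violates the condition in item~2.

\subsection{Consequences for Bounded (Strict) Width}

For expansions of cores, all three questions now have the same answers as in the finite case.

\begin{corollary}\label{cor:exp}
Let $\bB$ be a finite-signature first-order expansion of a finitely bounded homogeneous core. The following are equivalent:
\begin{itemize}
\item $\bB$ is preserved by a chain of quasi J\'onsson operations;
\item $\bB$ is preserved by a chain of quasi directed J\'onsson operations;
\item $\bB$ is preserved by a quasi near-unanimity operation;
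\item $\bB$ has bounded strict width.
\end{itemize}
If they hold, then $\bB$ has bounded width and $\csp(\bB)$ is in PTIME.
\end{corollary}

\begin{proof}
A first-order expansion of a core is a core. Apply Theorem~\ref{thm:main} together with Theorems~\ref{thm:BD} and~\ref{thm:directed} below.
\end{proof}

The proof also gives a computable bound on the strict width that does not depend on the length of the chain (Theorem~\ref{thm:strict}). Our bounds are large, and they do not replace the exact levels of consistency found for narrower classes in~\cite{Wrona,NP,NPW}.

A \emph{chain of quasi Pixley operations} $P_1,\dots,P_n$ satisfies $P_1(x,y,y)\approx P_1(x,x,x)$, $P_i(x,y,x)\approx P_i(x,x,x)$, $P_i(x,x,y)\approx P_{i+1}(x,y,y)$ and $P_n(x,x,y)\approx P_n(y,y,y)$. Problem~(35) in Chapter~14 of~\cite{Book} asks whether such a chain implies tractability or bounded width within the Bodirsky--Pinsker conjecture. This was confirmed in~\cite{NPW} for the class studied there. We confirm it, with a stronger conclusion, for all expansions of cores.

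\begin{corollary}
If a finite-signature first-order expansion of a finitely bounded homogeneous core is preserved by a chain of quasi Pixley operations, then it has bounded strict width.
\end{corollary}

\begin{proof}
Put $J_1(x,y,z)=P_1(x,x,x)$, $J_{2i}=P_i$ and $J_{2i+1}(x,y,z)=P_i(x,x,z)$, and use Corollary~\ref{cor:exp}.
\end{proof}

\subsection{Implications, Absorption and Earlier Proofs}

Our starting point is the method of~\cite{Wrona}. An \emph{implication} is a definable relation that carries a proper set of orbits to another such set. One shrinks an instance along a sink component of a graph of implications, and one excludes the implications that would obstruct this by walking along $D_1,\dots,D_m$. In~\cite{Wrona}, free amalgamation provides the tuples for this walk. We take them instead from two long stretches of the implication itself, so no amalgamation is needed.

From Barto~\cite{Barto} we take J\'onsson absorption and the plan of reducing to trees and then pumping. His proof depends on the finiteness of the domain in two ways, and our two main new arguments replace them.

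First, an instance over an infinite domain cannot be shrunk to single values. We shrink it to single orbits. We then pass from orbits to values by an induction in which more and more elements are common to all tuples whose orbit is still undecided. Finite boundedness is the base case of this induction.

Second, a tree with many different constants defines unboundedly many sets, so it cannot be pumped directly. We show that two disjoint definable sets can be separated using boundedly many parameters. We then walk along the chain while these parameters move.

Three further steps have close precedents. Section~\ref{sec:directed} adapts the fences of~\cite{KKMM} to operations that are not idempotent. Lemmas~\ref{lem:imp} and~\ref{lem:orbit} are orbit versions of finite results on absorption and connectivity~\cite{Barto,BKa} and on absorption and constant tuples. For the latter we follow the use of tree patterns in~\cite[Section~3.9.1]{Brady}. Finally, Claim~\ref{cl:ladder} resembles the distributive law for compatible quasiorders, known for locally finite congruence distributive varieties~\cite{GM}.

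\subsection{Organisation of the Article}

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:directed} turns a chain of quasi J\'onsson operations into a directed one. Section~\ref{sec:bw} derives bounded width, and Section~\ref{sec:strict} improves it to bounded strict width. Section~\ref{sec:necessary} shows that the condition on the core is necessary. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. Structures are relational and at most countable, and $B$ is the domain of $\bB$. Finite structures count as $\omega$-categorical.

\subsection{Structures, Orbits and Relations}

A tuple is a map $s\colon W\to B$ on a finite set $W$. For $R\subseteq B^W$ and $U\subseteq W$, the projection of $R$ to $U$ is written $R|_U$. Operations act on tuples coordinatewise.

An \emph{orbit} is an orbit of $\Aut(\bB)$ on some $B^W$. An \emph{orbit over} a tuple $c$ is an orbit of the group of automorphisms that fix all entries of $c$. If $\bB$ is $\omega$-categorical, each $B^W$ has finitely many orbits over $c$. Two $\omega$-categorical structures on one domain are first-order interdefinable exactly when they have the same automorphisms.

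We use finite boundedness and homogeneity only through the following property.

\begin{definition}
Let $r\ge2$. An $\omega$-categorical structure $\bB$ is \emph{$r$-local} if the following hold for every finite set $V$, where $W$ ranges over the subsets of $V$ of size at most $r$.
\begin{itemize}
\item[(L1)] If $s,t\in B^V$ and $s|_W$, $t|_W$ are in the same orbit for every $W$, then $s$ and $t$ are in the same orbit.
\item[(L2)] If orbits $O_W\subseteq B^W$ satisfy $O_W|_U=O_U$ whenever $U\subseteq W$, then some $s\in B^V$ has $s|_W\in O_W$ for every $W$.
\end{itemize}
\end{definition}

An $r$-local structure is also $r'$-local for every $r'\ge r$.

\begin{observation}\label{obs:local}
An $\omega$-categorical structure is first-order interdefinable with a finitely bounded homogeneous structure if and only if it is $r$-local for some $r$.
\end{observation}

\begin{proof}
Let $\bA$ be finitely bounded and homogeneous, and let $r\ge3$ exceed its arities and the sizes of its bounds. Homogeneity gives (L1). For (L2), read off equalities and relations on $V$ from the orbits $O_W$. By the choice of $r$, the equalities form an equivalence relation compatible with the relations. Every substructure of the quotient with at most $r$ elements embeds into $\bA$, and hence so does the quotient. By homogeneity, the resulting map $s$ satisfies $s|_W\in O_W$.

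Conversely, given an $r$-local structure, take as relations all orbits of tuples of length at most $r$. The new structure is homogeneous by (L1). By (L2), a finite structure embeds into it whenever all its substructures with at most $r$ elements do.
\end{proof}

\begin{observation}\label{obs:glue}
Let $\bB$ be $r$-local, let $O\subseteq B^L$ be an orbit over $c$, and let $s\in B^{L'}$ with $L'\subseteq L$. If $s|_W\in O|_W$ for all $W\subseteq L'$ of size at most $r$, then $s\in O|_{L'}$.
\end{observation}

\begin{proof}
Apply (L1) to $(c,s)$ and $(c,t|_{L'})$ for any $t\in O$.
\end{proof}

Let $X$ be a set of tuples, $S\subseteq X\times X$ and $M\subseteq X$. We put
\[
M+S=\{t\mid (s,t)\in S\text{ for some }s\in M\}.
\]
Binary relations are composed from left to right, and $S^p$ is the $p$-fold composition of $S$. The next definition is a variant of the one in~\cite{Wrona}.

\begin{definition}
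Let $M,M'\subsetneq X$. A relation $S\subseteq X\times X$ is an \emph{$(M\to M')$-implication on $X$} if $X+S=X$ and $M+S=M'$.
\end{definition}

\subsection{Primitive-Positive Definability and Polymorphisms}

A \emph{pp-formula} is an existentially quantified conjunction of atomic formulas, equalities included. From now on \emph{definable over $c$} means definable in $\bB$ by a pp-formula with parameters from the tuple $c$. The empty relation counts as definable. If $\bB$ is $\omega$-categorical, only finitely many relations of a given arity are definable over a given $c$.

A \emph{polymorphism} of $\bB$, or an operation \emph{preserving} $\bB$, is a homomorphism $\bB^n\to\bB$. A polymorphism $f$ with $f(b,\dots,b)=b$ for all entries $b$ of $c$ preserves every relation definable over $c$. We rely on two known theorems.

\begin{theorem}[\cite{Cores,Book}]\label{thm:cores}
Every $\omega$-categorical structure is homomorphically equivalent to an $\omega$-categorical core, which is unique up to isomorphism. In an $\omega$-categorical core, every orbit is pp-definable without parameters.
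\end{theorem}

Consequently, in a core every orbit over $c$ is definable over $c$.

\begin{theorem}[\cite{BD}]\label{thm:BD}
For an $\omega$-categorical core $\bB$ with finitely many relations and $n\ge3$, the following are equivalent:
\begin{itemize}
\item $\bB$ has strict width $n-1$;
\item $\bB$ has an $n$-ary quasi near-unanimity polymorphism;
\item for every finite $F\subseteq B$, some $n$-ary polymorphism $f$ satisfies $f(y,x,\dots,x)=\dots=f(x,\dots,x,y)=x$ for all $x,y\in F$.
\end{itemize}
In this case $\bB$ has bounded width and $\csp(\bB)$ is in PTIME.
\end{theorem}

\subsection{Instances, Networks and Consistency}

Let $c\colon F\to B$ be a tuple of parameters. An \emph{$r$-ary instance over $c$} has a finite set $\cV$ of variables, disjoint from $F$, and a relation $R_W\subseteq B^W$ definable over $c$ for each $W\subseteq\cV$ with $|W|\le r$. A \emph{partial solution} is a map $s\colon X\to B$, where $X\subseteq\cV$, such that $s|_W\in R_W$ for all these $W$ contained in $X$. It is a \emph{solution} if $X=\cV$.

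An \emph{ordinary instance} is a conjunction of atomic formulas, equalities included. If $r\ge2$ bounds the arities of $\bB$, we regard it as an $r$-ary instance without parameters.

\begin{definition}
A \emph{network over $c$} has finitely many \emph{nodes} and \emph{links}. Each node $\nu$ has a finite \emph{scope} $W_\nu$ and a relation $C_\nu\subseteq B^{W_\nu}$ definable over $c$. Each link joins two nodes $\nu,\mu$ \emph{along} a set $W\subseteq W_\nu\cap W_\mu$. A \emph{support} is a family of nonempty sets $P_\nu\subseteq C_\nu$ such that $P_\nu|_W=P_\mu|_W$ for every such link.

A \emph{tree} of the network is a finite tree whose vertices are labelled by nodes and whose edges are labelled by links joining the labels of their ends. A \emph{realisation} assigns a member of $C_\nu$ to each vertex labelled $\nu$, so that adjacent vertices agree on the set belonging to their link.
\end{definition}

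The following is the usual description of arc consistency by trees.

\begin{observation}\label{obs:trees}
Let $\bB$ be $\omega$-categorical. A network over $c$ has a support if and only if each of its trees has a realisation. In that case it has a largest support $(P_\nu)$, and each $P_\nu$ is definable over $c$. In any tree, every member of $P_\nu$ occurs at any given vertex labelled $\nu$ in some realisation.
\end{observation}

\begin{proof}
Given a support, a value in $P_\nu$ at one vertex extends to a realisation edge by edge. Conversely, suppose that all trees have realisations. For each rooted tree with root labelled $\nu$, consider the set of root values of its realisations. These sets are nonempty and definable over $c$, so there are finitely many of them. Gluing trees at their roots shows that they are closed under intersection. Let $P_\nu$ be the least one. For a link joining $\nu$ and $\mu$ along $W$, attach a tree defining $P_\mu$ to a new root labelled $\nu$. This gives $P_\nu|_W\subseteq P_\mu|_W$, and equality follows by symmetry. The first sentence of the proof shows that this support contains every other.
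\end{proof}

The \emph{$k$-network} of an instance has a node with scope $W$ for each $W\subseteq\cV$ of size at most $k$. Its relation is the set of partial solutions on $W$. Any two nodes $W,W'$, not necessarily distinct, are linked along $W\cap W'$. The instance is \emph{$k$-consistent} if this network has a support. A structure has \emph{bounded width} if, for some $k$, all $k$-consistent ordinary instances have solutions.

\section{Quasi J\'onsson Operations Imply Quasi Directed J\'onsson Operations}\label{sec:directed}

In this section $\bB$ is an arbitrary structure. The proof in~\cite{KKMM} compares terms of different depths, which requires idempotence. We use its fences, but compare only compositions of the same depth.

For an endomorphism $g$, let $X_g$ be the set of binary polymorphisms $f$ with $f(x,x)\approx g(x)$. It contains $0_g(x,z)=g(x)$ and $1_g(x,z)=g(z)$. Each ternary polymorphism $t$ yields a pair $(t(x,x,z),\,t(x,z,z))$ of binary polymorphisms. Let $\le$ be the transitive closure of the set of all these pairs. Let $\to$ be the transitive closure of the set of pairs for which $t(x,y,x)\approx t(x,x,x)$.

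Both relations are reflexive, and both are preserved by all polymorphisms acting by composition. They only relate members of the same $X_g$, and $\to$ is contained in $\le$. For $p\in X_g$, the operation $t(x,y,z)=p(x,y)$ shows that $0_g\le p$.

\begin{observation}\label{obs:subst}
If $f\to f'$ and $p\le q$, then $f(p,q)\to f'(p,q)$ and $f'(q,p)\to f(q,p)$.
\end{observation}

\begin{proof}
We may assume that $(f,f')$ comes from a single $t$ with $t(x,y,x)\approx t(x,x,x)$. If $p_1,p_2\in X_g$ and $s$ is any ternary polymorphism, then $t(p_1(x,z),s(x,y,z),p_2(x,z))$ satisfies the same identity. Hence $t(p_1,\cdot,p_2)$ sends $\le$ into $\to$. In particular $t(p,p,q)\to t(p,q,q)$ and $t(q,p,p)\to t(q,q,p)$.
\end{proof}

An \emph{$n$-fence} in $X_g$ is a sequence
\[
0_g\to b_1\leftarrow a_1\to b_2\leftarrow\dots\leftarrow a_n\to b_{n+1}=1_g .
\]

\begin{lemma}\label{lem:fence}
If $X_g$ contains an $n$-fence with $n\ge1$, then $X_{g^3}$ contains an $(n-1)$-fence.
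\end{lemma}

\begin{proof}
Write $0,0',0''$ for $0_g,0_{g^2},0_{g^3}$. Define
\[
a_i'=a_i(0,a_i),\qquad b_1'=b_1(0,a_1),\qquad b_2'=b_2(b_1,b_2),\qquad b_j'=b_j(0,b_j)\quad(j\ge3).
\]
Observation~\ref{obs:subst} gives $0'=0(0,a_1)\to b_1'\leftarrow a_1'$. For $j\in\{i,i+1\}$ with $j\ge2$ it gives
\begin{equation}\label{eq:fence}
a_i'\to b_j(0,a_i)\to b_j(0,b_j)\to b_j'.
\end{equation}
Since $b_{n+1}'=1_{g^2}$, we have an $n$-fence in $X_{g^2}$. It has the additional property
\[
b_1'\le b_1(a_1,a_1)=b_2(a_1,a_1)\le b_2'.
\]
Now apply Observation~\ref{obs:subst} to $0'\le a_1'$, to $a_1'\le b_1'$ and to $b_1'\le b_2'$. This gives the first, third and fifth arrow in
\[
0''\to b_1(0',a_1')\to b_1(b_1',a_1')\to a_1(b_1',a_1')\to a_1(b_1',b_2')\to b_2(b_1',b_2').
\]
The other two arrows hold because polymorphisms preserve $\to$. Put $b_2''=b_2(b_1',b_2')$, $a_i''=a_i(0',a_i')$ for $i\ge2$, and $b_j''=b_j(0',b_j')$ for $j\ge3$. As in~\eqref{eq:fence}, $a_i''\to b_j''$ for $j\in\{i,i+1\}$. Thus $0''\to b_2''\leftarrow a_2''\to\dots\to b_{n+1}''=1_{g^3}$ is an $(n-1)$-fence.
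\end{proof}

\begin{theorem}\label{thm:directed}
A structure is preserved by a chain of quasi J\'onsson operations if and only if it is preserved by a chain of quasi directed J\'onsson operations.
\end{theorem}

\begin{proof}
A chain $J_1,\dots,J_{2n+1}$ gives an $n$-fence with $b_i=J_{2i-1}(x,z,z)$ and $a_i=J_{2i}(x,x,z)$. By Lemma~\ref{lem:fence}, $0_g\to1_g$ for some $g$. The ternary polymorphisms witnessing this satisfy \eqref{eq:first}--\eqref{eq:last}. For the converse, put $J_{2i-1}=D_i$ for $i\le m$ and $J_{2i}(x,y,z)=D_i(x,z,z)$ for $i<m$.
\end{proof}

\section{Local Cores with Quasi Directed J\'onsson Operations Have Bounded Width}\label{sec:bw}

\emph{Throughout Sections~\ref{sec:bw} and~\ref{sec:strict}, $\bB$ is an $r$-local core with finitely many relations, all of arity at most $r$. We fix a chain $D_1,\dots,D_m$ of quasi directed J\'onsson polymorphisms of $\bB$.}

By~\eqref{eq:link}, the endomorphism $e(x)=D_i(x,x,x)$ does not depend on $i$. Since $\bB$ is a core, for each finite set there is an $\alpha\in\Aut(\bB)$ such that $\alpha e$ fixes the set pointwise.

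\subsection{Absorption and implications}

\begin{definition}
Let $S\subseteq\hat S$ be definable over $c$. We say that $S$ \emph{absorbs} $\hat S$ (over $c$), and write $S\lhd\hat S$, if $\alpha D_i(S,\hat S,S)\subseteq S$ for all $i\in[m]$ and all $\alpha\in\Aut(\bB)$ such that $\alpha e$ fixes $c$.
\end{definition}

\begin{observation}\label{obs:abs}
We have $S\lhd S$ for every $S$ definable over $c$, and $\{b\}\lhd B$ for every entry $b$ of $c$. If $S_j\lhd\hat S_j$ for all $j$, then a relation pp-defined from the $S_j$ absorbs the relation defined by the same formula from the $\hat S_j$.
\end{observation}

\begin{proof}
The operation $\alpha D_i$ preserves all relations definable over $c$, and $\alpha D_i(b,y,b)=b$ by~\eqref{eq:mid}. For the last part, apply $\alpha D_i$ to three satisfying assignments, including the quantified variables.
\end{proof}

The next lemma is our first walk along the chain. It says that a relation absorbed by an $(M\to M)$-implication is still an implication.

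\begin{lemma}\label{lem:imp}
Let $S$ be an $(M\to M)$-implication on $X$, and let $S\lhd\hat S\subseteq X\times X$. Then $M+\hat S\ne X$.
\end{lemma}

\begin{proof}
Suppose that $M+\hat S=X$. The powers of $\hat S$ form a finite semigroup, so $\hat S^p$ is transitive for some $p\ge1$. All assumptions hold for $S^p$ and $\hat S^p$, so we may assume that $\hat S$ is transitive.

Pick $v_m\in X\setminus M$. Since $X+S=X$, there is an $S$-path $v_0,\dots,v_m$. Pick $u_m\in M$ with $(u_m,v_0)\in\hat S$. Since $M+S=M$, there is an $S$-path $u_0,\dots,u_m$ in $M$. By transitivity, $(u_{i-1},v_i)\in\hat S$ for every $i\in[m]$.

Choose $\alpha$ so that $\alpha e$ fixes $c$, $u_0$ and $v_m$. Absorption gives
\[
\bigl(\alpha D_i(u_{i-1},u_{i-1},v_{i-1}),\ \alpha D_i(u_i,v_i,v_i)\bigr)\in S\qquad(i\in[m]).
\]
By \eqref{eq:first}, \eqref{eq:link} and~\eqref{eq:last}, these pairs form an $S$-path from $u_0\in M$ to $v_m\notin M$. This contradicts $M+S=M$.
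\end{proof}

\subsection{Reducing one node to a single orbit}

\begin{lemma}\label{lem:orbit}
Let $\cN$ and $\hat\cN$ be networks over $c$ with the same nodes, scopes and links, whose relations satisfy $C_\nu\lhd\hat C_\nu$. Let $\lambda$ be a node such that, for every $t\in C_\lambda$, some support of $\hat\cN$ has $\{t\}$ at $\lambda$. If $\cN$ has a support, then it has a support $(P_\nu)$ definable over $c$ in which $P_\lambda$ is a single orbit over $c$.
\end{lemma}

\begin{proof}
In this proof definability is over $c$. For a definable $X\subseteq C_\lambda$, let $\cN[X]$ and $\hat\cN[X]$ be the two networks with the relation at $\lambda$ replaced by $X$. Choose $X$ minimal such that $\cN[X]$ has a support. The largest support of $\cN[X]$ then has $X$ at $\lambda$. It suffices to show that $X$ is an orbit over $c$, so suppose it is not.

A \emph{pattern} is a rooted tree of the network, with root labelled $\lambda$, in which some vertices are \emph{relaxed} and some vertices labelled $\lambda$ are \emph{marked}. Its realisations use the relations of $\hat\cN[X]$ at relaxed vertices and those of $\cN[X]$ elsewhere. For a pattern $\tau$ and a definable $M\subseteq X$, let $\tau(M)$ be the set of root values of the realisations that send all marked vertices into $M$. This is a definable subset of $X$. By Observation~\ref{obs:trees}, it equals $X$ if $\tau$ has no marks.

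Consider the digraph whose vertices are the nonempty proper definable subsets of $X$, with an arc from $M$ to $M'$ if $M'=\tau(M)$ for some pattern $\tau$. It is finite, and it is nonempty because orbits are definable. It is transitive, since a mark can be replaced by an attached copy of a pattern. Let $\Sigma$ be a strongly connected component that no arc leaves.

\begin{claim}
$\Sigma$ has a largest member with respect to inclusion.
\end{claim}

\begin{proof}
Suppose that $M\ne M'$ are both maximal in $\Sigma$. Choose $\tau$ with $\tau(M)=M'$ and with as few marks as possible. It has a marked vertex $v$. Let $\tau^-$ be $\tau$ without the mark at $v$. Then $\tau^-(M)$ properly contains $M'$, so it is not in $\Sigma$, and therefore $\tau^-(M)=X$.

Let $S$ consist of the pairs (value at $v$, value at the root) over all realisations of $\tau^-$ that send the marked vertices into $M$. Then $S$ is an $(M\to M')$-implication on $X$. Define $\hat S$ in the same way after relaxing all vertices. By Observation~\ref{obs:abs}, $S\lhd\hat S$. By the assumption on $\hat\cN$, we have $(t,t)\in\hat S$ for all $t\in M$. Hence $M+\hat S$ contains $M\cup M'$. It is also the value at $M$ of the fully relaxed version of $\tau$. Since $M$ is maximal, $M+\hat S=X$.

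By symmetry there is a definable $(M'\to M)$-implication $S'$ on $X$. Now $S\circ S'$ is an $(M\to M)$-implication, it absorbs $\hat S\circ S'$, and $M+(\hat S\circ S')=X$. This contradicts Lemma~\ref{lem:imp}.
\end{proof}

Let $M$ be the largest member of $\Sigma$. Every nonempty set $\tau(M)$ either equals $X$ or is contained in $M$, so it meets $M$. Take any tree of $\cN[X]$ and mark its vertices labelled $\lambda$ one after another, each time regarding the next one as the root. At every step there remains a realisation that sends all marked vertices into $M$. By Observation~\ref{obs:trees}, $\cN[M]$ has a support. This contradicts the minimality of $X$.
\end{proof}

\subsection{From orbits to values}

\begin{definition}
Let $\cI$ be an $r$-ary instance over $c\colon F\to B$, with variables $\cV$ and relations $R_W$. A set $K\subseteq F$ is a \emph{pivot} of $\cI$ if, for every $U\subseteq F\cup\cV$ with $|U|\le r$ and $K\not\subseteq U$, all tuples $(c\cup s)|_U$ with $s\in R_{U\cap\cV}$ lie in a common orbit.
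\end{definition}

Thus only sets containing the pivot can have an undecided orbit. The empty set is a pivot of every instance.

\begin{proposition}\label{prop:pivot}
Put $k_{r+1}=r$ and $k_j=2(k_{j+1}+r+1)+1$ for $j=r,\dots,0$. Every $k_j$-consistent $r$-ary instance, over any parameters, that has a pivot of size $j$ has a solution.
\end{proposition}

\begin{proof}
We use downward induction on $j$. Let $\cI$ be such an instance over $c\colon F\to B$, with pivot $K$.

\smallskip\noindent\textbf{(BASE CASE)}
If $j=r+1$, the pivot prescribes an orbit $O_U$ for every $U\subseteq F\cup\cV$ of size at most $r$. By $r$-consistency there is a partial solution on $U\cap\cV$, so these orbits are compatible with projections. By (L2) they are realised by some $s\colon F\cup\cV\to B$. By (L1) we may assume that $s|_F=c$. If $t$ is a partial solution on $W$ with $|W|\le r$, then (L1) puts $s|_W$ and $t$ into the same orbit over $c$. Hence $s|_W\in R_W$, and $s|_\cV$ is a solution.

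\smallskip\noindent\textbf{(INDUCTION STEP)}
Let $j\le r$ and $l=k_{j+1}+r+1$. Let $(Q_W)_{|W|\le2l+1}$ be the largest support of the $k_j$-network of $\cI$.

Consider a partial solution $a$ with domain $X$. For $W\subseteq\cV\setminus X$, let $E_W$ be the set of $s\in B^W$ such that $a\cup s$ is a partial solution. Define a network $\cN_a$ over $c\cup a$ as follows. Its nodes are the sets $L\subseteq\cV\setminus X$ with $|L|\le l$, and the node $L$ has scope $L$ and relation $Q_L\cap E_L$. Two nodes are linked along each common subset of size at most $r$.

Call $a$ \emph{good} if $\cN_a$ has a support. The empty map is good. We fix a good $a$ and a variable $x\notin X$, and show that $a$ has a good extension to $X\cup\{x\}$. Repeating this produces a solution.

We shall enlarge $\cN_a$ by new links and nodes. For each node $L$ with $x\notin L$, the new node $L^+$ will have scope $L\cup\{x\}$ and relation
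\[
C_{L^+}=\{s\in E_{L\cup\{x\}}\mid s|_L\in Q_L\}.
\]

\begin{claim}\label{cl:select}
Let $\cN$ arise from $\cN_a$ by adding some of the nodes $L^+$ and any links, and let $L_0$ be a node of $\cN_a$. If $\cN$ has a support, then it has a support $(P_\nu)$ definable over $c\cup a$ in which $P_{L_0}$ is an orbit over $c\cup a$.
\end{claim}

\begin{proof}
The set $E_W$ is defined by the conditions $(a\cup s)|_U\in R_U$, where $U\subseteq X\cup W$ and $|U|\le r$. Let $\hat E_W$ be defined by the weaker conditions $s|_{U\cap W}\in R_U|_{U\cap W}$. This replaces every occurrence of a value of $a$ by a new quantified variable, so $E_W\lhd\hat E_W$ by Observation~\ref{obs:abs}. Moreover $Q_W\subseteq\hat E_W$ for $|W|\le l+1$, because $Q_W|_{U\cap W}=Q_U|_{U\cap W}$ and $Q_U\subseteq R_U$.

Obtain $\hat\cN$ from $\cN$ by using $\hat E$ in place of $E$. Each relation of $\cN$ absorbs its counterpart in $\hat\cN$, and a relation of $\hat\cN$ with scope $W$ contains $Q_W$. Given $t\in Q_{L_0}$, assign to each node with scope $W$ the set
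\[
\{s|_W\mid s\in Q_{W\cup L_0},\ s|_{L_0}=t\}.
\]
This is defined because $|W\cup L_0|\le2l+1$. It is a support of $\hat\cN$ with $\{t\}$ at $L_0$. Now apply Lemma~\ref{lem:orbit}.
\end{proof}

\begin{claim}\label{cl:links}
The network $\cN_a$ still has a support after any two of its nodes are linked along their whole intersection.
\end{claim}

\begin{proof}
We treat the nodes $L$ one at a time, adding all the new links at $L$. By Claim~\ref{cl:select}, the current network has a definable support in which $P_L$ is an orbit over $c\cup a$. For any node $L'$, the original links and Observation~\ref{obs:glue} give $P_{L'}|_{L\cap L'}\subseteq P_L|_{L\cap L'}$. The left side is a nonempty union of orbits over $c\cup a$, and the right side is one such orbit. So they are equal, and the support respects the new links.
\end{proof}

\begin{claim}\label{cl:nodes}
The network of Claim~\ref{cl:links} still has a support after all nodes $L^+$ are added, where $L^+$ is linked to the node $W\cup\{x\}$ along $W\cup\{x\}$ for every $W\subseteq L$ with $|W|\le r$.
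\end{claim}

\begin{proof}
We add the nodes $L^+$ one at a time. By Claim~\ref{cl:select}, the current network has a definable support $(P_\nu)$ in which $P_L$ is an orbit over $c\cup a$. Put
\[
P_{L^+}=\{s\in B^{L\cup\{x\}}\mid s|_{W\cup\{x\}}\in P_{W\cup\{x\}}\text{ for all }W\subseteq L\text{ with }|W|\le r\}.
\]
Every $s\in P_{L^+}$ belongs to $E_{L\cup\{x\}}$, because $\cI$ is $r$-ary. It also satisfies $s|_L\in P_L\subseteq Q_L$, by Observation~\ref{obs:glue}. Hence $P_{L^+}\subseteq C_{L^+}$. It remains to show that, for $W_0\subseteq L$ with $|W_0|\le r$, every $t\in P_{W_0\cup\{x\}}$ extends to a member of $P_{L^+}$.

Let $c'=c\cup a\cup t$ and $\cV'=L\setminus W_0$. For $W\subseteq\cV'$ with $|W|\le k_{j+1}$ put
\[
R'_W=\{s\in B^W\mid t\cup s\in P_{W_0\cup\{x\}\cup W}\}.
\]
This is defined by the choice of $l$. The relations $R'_W$ with $|W|\le r$ form an $r$-ary instance $\cJ$ over $c'$. By the links of Claim~\ref{cl:links}, the whole family is a support of the $k_{j+1}$-network of $\cJ$.

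We check that $K\cup\{x\}$ is a pivot of $\cJ$. Let $U\subseteq F\cup X\cup L\cup\{x\}$ have size at most $r$, and let $s\in R'_{U\cap\cV'}$.
\begin{itemize}
\item Suppose that $x\notin U$. The tuple $(t\cup s)|_{U\cap L}$ lies in $P_L|_{U\cap L}$, which is one orbit over $c\cup a$. So the orbit of $(c'\cup s)|_U$ does not depend on $s$.
\item Suppose that $K\not\subseteq U$. The map $a\cup t\cup s$ is a partial solution of $\cI$, and $K$ is a pivot of $\cI$. So again the orbit of $(c'\cup s)|_U$ does not depend on $s$.
\end{itemize}
By the induction hypothesis, $\cJ$ has a solution $s$. Then $t\cup s\in P_{L^+}$.
\end{proof}

Let $(P_\nu)$ be a support of the network of Claim~\ref{cl:nodes}. Pick $b\in P_{\{x\}}$ and put $a'=a\cup b$, which is a partial solution. For each node $L$ of $\cN_{a'}$, let $P'_L=\{s\mid s\cup b\in P_{L^+}\}$. This set is contained in the relation of $L$ in $\cN_{a'}$. For $W\subseteq L$ with $|W|\le r$, the links at $L^+$ give
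\[
P'_L|_W=\{s\mid s\cup b\in P_{W\cup\{x\}}\}.
\]
The right side is nonempty and does not depend on $L$. So $(P'_L)$ is a support of $\cN_{a'}$, and $a'$ is good.
\end{proof}

The case $j=0$ is the result of this section.

\begin{theorem}\label{thm:bw}
There is a number $k$, computable from $r$, such that every $k$-consistent ordinary instance has a solution in $\bB$.
\end{theorem}

\section{Unsatisfiability Depends on Boundedly Many Constants}\label{sec:strict}

Fix $k$ as in Theorem~\ref{thm:bw}. A \emph{pin} is a condition $v=b$, where $v$ is a variable and $b\in B$ is the \emph{constant} of the pin. A finite set of pins is \emph{infeasible} for an ordinary instance if no solution obeys all of them. Our aim is to show that every infeasible set has an infeasible subset of bounded size.

\subsection{Implications with moving parameters}

In Lemma~\ref{lem:imp} all steps of the implication use the same parameters. We now need a version in which the parameters change from step to step. Absorption then applies only to two paths that run through the same parameters.

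Fix $d\ge1$. A \emph{point} is a pair $(y,a)\in B^k\times B^d$. A \emph{twin} is a pair of points with the same second component. Given $\mathsf R\subseteq B^k\times B^k$ and points $p,p'$, we write $p\rR p'$ if their first components are related by $\mathsf R$.

\begin{lemma}\label{lem:moving}
Let $\mathsf R\subseteq B^k\times B^k$ and a binary relation $\mathsf P$ on twins be pp-definable without parameters. Write $p\rS p'$ for $(p,p)\rP(p',p')$. Assume the following.
\begin{itemize}
\item[(a)] $\mathsf R\circ\mathsf R=\mathsf R$ and $\mathsf P\subseteq\mathsf P\circ\mathsf P$.
\item[(b)] If $(p,q)\rP(p',q')$, then $p\rS p'$ and $q\rS q'$. If $p\rS p'$, then $p\rR p'$.
\item[(c)] If $(p,q)\rP(p',q')$ and $w\rR w'$, then $D_i(p,w,q)\rS D_i(p',w',q')$ for all $i\in[m]$.
\end{itemize}
Suppose that points $u_0,\dots,u_3,w_0,\dots,w_3$ satisfy
\[
(u_0,w_0)\rP(u_1,w_1),\qquad u_1\rR u_2,\qquad w_1\rS w_2,\qquad (w_2,u_2)\rP(w_3,u_3).
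\]
Then there is an $\mathsf S$-path from $u_0$ to $u_3$.
\end{lemma}

\begin{proof}
By (a) and (b), $\mathsf S\subseteq\mathsf S\circ\mathsf S$. So the powers of $\mathsf P$ and of $\mathsf S$ form increasing chains, which stabilise by $\omega$-categoricity. Hence the transitive closures $\mathsf P^+$ and $\mathsf S^+$ are pp-definable without parameters.

These relations need not have loops, so we pass from points to dense paths. A \emph{thread} is a map $p$ from $\mathbb Q$ to points such that $p(\sigma)\mathrel{\mathsf S^+}p(\tau)$ whenever $\sigma<\tau$. For threads $p,q$ write
\begin{align*}
p\preceq q&\quad\text{if }p(\sigma)\mathrel{\mathsf S^+}q(\tau)\text{ for all }\sigma<\tau,\\
p\le q&\quad\text{if }p(\sigma)\rR q(\tau)\text{ for all }\sigma<\tau,\\
p\parallel q&\quad\text{if }(p(\sigma),q(\sigma))\mathrel{\mathsf P^+}(p(\tau),q(\tau))\text{ for all }\sigma<\tau.
\end{align*}
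All three relations are reflexive. The first two are transitive because $\mathbb Q$ is dense, and $\preceq$ is contained in $\le$. Polymorphisms act on threads pointwise and preserve all three relations. Since $e$ agrees with an automorphism on each finite set, $e(p)\preceq e(q)$ implies $p\preceq q$. Finally,
\begin{equation}\label{eq:heal}
p\parallel q\ \text{ and }\ w\le w'\quad\Longrightarrow\quad D_i(p,w,q)\preceq D_i(p,w',q).
\end{equation}
Indeed, for $\sigma<\tau$ take a $\mathsf P$-path from $(p(\sigma),q(\sigma))$ to $(p(\tau),q(\tau))$. By (a) there is an $\mathsf R$-path of the same length from $w(\sigma)$ to $w'(\tau)$. Apply (c) at every step.

For $t\ge1$, a \emph{$t$-ladder from $x$ to $z$} consists of threads
\[
x=p_0\preceq p_1\preceq\dots\preceq p_t\qquad\text{and}\qquad q_1\preceq\dots\preceq q_t=z
\]
such that $p_j\parallel q_j$ and $p_{j-1}\le q_j$ for all $j\in[t]$.

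\begin{claim}\label{cl:ladder}
If there is a $t$-ladder from $x$ to $z$, then $x\preceq z$.
\end{claim}

\begin{proof}
We use downward induction on $t$.

\smallskip\noindent\textbf{(BASE CASE)}
Let $t\ge m+1$. For $i\in[m]$, \eqref{eq:heal} and the preservation of $\preceq$ give
\[
D_i(p_i,p_i,q_i)\preceq D_i(p_i,q_{i+1},q_i)\preceq D_i(p_{i+1},q_{i+1},q_{i+1}).
\]
By \eqref{eq:first}, \eqref{eq:link} and~\eqref{eq:last}, these inequalities combine to $e(p_1)\preceq e(q_{m+1})$. Hence $x\preceq p_1\preceq q_{m+1}\preceq z$.

\smallskip\noindent\textbf{(INDUCTION STEP)}
Assume the claim for all $(t+1)$-ladders. Take a $t$-ladder from $x$ to $z$ and put $y=p_t$. Then $x\preceq y$, $y\parallel z$ and $x\le z$. We show that for each $i\in[m]$
\begin{equation}\label{eq:back}
D_i(x,z,z)\preceq e(z)\quad\Longrightarrow\quad D_i(x,x,z)\preceq e(z).
\end{equation}
Applying $D_i(x,\cdot,z)$ to our ladder gives a $t$-ladder from $D_i(x,x,z)$ to $D_i(x,z,z)$. Its two sequences end in $D_i(x,y,z)$ and $D_i(x,z,z)$. Append $D_i(y,y,z)$ to the first sequence and $e(z)$ to the second. Under the premise of~\eqref{eq:back} we have
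\begin{align*}
D_i(x,y,z)&\preceq D_i(y,y,z), & D_i(y,y,z)&\parallel D_i(z,z,z)=e(z),\\
D_i(x,z,z)&\preceq e(z), & D_i(x,y,z)&\le D_i(z,y,z)=e(z).
\end{align*}
So the result is a $(t+1)$-ladder from $D_i(x,x,z)$ to $e(z)$, and \eqref{eq:back} follows.

For $i=m$ the premise of~\eqref{eq:back} holds by~\eqref{eq:last}. By~\eqref{eq:link}, the conclusion for $i$ is the premise for $i-1$. We arrive at $e(x)=D_1(x,x,z)\preceq e(z)$, and so $x\preceq z$.
\end{proof}

We return to the eight given points. The relation $\mathsf P^+$ is transitive, and by (a) any of its pairs can be subdivided. Repeated subdivision gives a $\mathsf P^+$-chain indexed by $\mathbb Q$ between $(u_0,w_0)$ and $(u_1,w_1)$. By (b), it is a pair of threads $u\parallel w$. In the same way we get threads $w'\parallel v$ between $(w_2,u_2)$ and $(w_3,u_3)$. From $w_1\rS w_2$ and $u_1\rR u_2$ we obtain
\[
u\parallel w\preceq w'\parallel v\qquad\text{and}\qquad u\le v.
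\]

Fix $i$ and let $f=D_i(u,\cdot,v)$. Every thread $p$ satisfies $e(u)=D_i(u,p,u)\le f(p)$. Suppose that $e(u)\preceq f(u)$. Since $f(u)\parallel f(w)$, there is a $1$-ladder from $e(u)$ to $f(w)$. By Claim~\ref{cl:ladder}, $e(u)\preceq f(w)\preceq f(w')$. Since $f(w')\parallel f(v)$, there is a $1$-ladder from $e(u)$ to $f(v)$, and so $e(u)\preceq f(v)$.

Thus $e(u)\preceq D_i(u,u,v)$ implies $e(u)\preceq D_i(u,v,v)$. By \eqref{eq:first}, \eqref{eq:link} and~\eqref{eq:last} we get $e(u)\preceq e(v)$, and hence $u\preceq v$. Therefore $u_0,u(0),v(1),u_3$ is an $\mathsf S^+$-path.
\end{proof}

\subsection{Constants that admit separation}

\begin{definition}
A set $C\subseteq B$ is \emph{$d$-separating} if the following holds for every tuple $a$ with entries in $C$. Whenever $U,V\subseteq B^k$ are disjoint and definable over $a$, some $V'\supseteq V$ is disjoint from $U$ and definable over at most $d$ entries of $a$.
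\end{definition}

\begin{proposition}\label{prop:pins}
For every $d\ge1$ there is a number $N(d)$ with the following property. If a set of pins is infeasible for an ordinary instance and its constants lie in a $d$-separating set, then it has an infeasible subset of size at most $N(d)$.
\end{proposition}

\begin{proof}
Let $\kappa$ be the number of quadruples of $\Aut(\bB)$-invariant relations of arities $k+d$, $k+d$, $2k$ and $4(k+d)$. By Ramsey's theorem, choose $n$ so that every colouring of the pairs from $[n]$ with $\kappa$ colours has a monochromatic set of size $4$. Put $N(d)=2^n$.

Let $\Pi$ be infeasible for $\cI$. We may assume that $\Pi$ is nonempty and pins no variable to two different constants.

\smallskip\noindent\emph{Step 1: passing to a tree.}
Take a pp-definition of the orbit of the tuple of constants of $\Pi$. Impose it on the pinned variables, treating its quantified variables as new variables. The resulting ordinary instance $\cI'$ has no solution, since an automorphism would turn a solution into one obeying $\Pi$. By Theorem~\ref{thm:bw} and Observation~\ref{obs:trees}, some tree of the $k$-network of $\cI'$ has no realisation. Delete the new variables from its labels. This gives a tree $T$ of the $k$-network of $\cI$.

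An \emph{occurrence} is a vertex of $T$ together with a pin whose variable is in the label of that vertex. No realisation of $T$ obeys all occurrences. Otherwise we could extend it to the original tree, using one fixed choice of witnesses for the pp-definition. Choose a minimal set $\Omega$ of occurrences that no realisation obeys. The pins appearing in $\Omega$ are infeasible for $\cI$. So it suffices to derive a contradiction from $|\Omega|>2^n$.

\smallskip\noindent\emph{Step 2: passing to a path.}
Root $T$. By splitting vertices into adjacent copies with the same label, we may assume that each vertex has at most two children and carries at most one member of $\Omega$. If the subtree at a vertex carries $z\ge2$ members of $\Omega$, then the subtree at some descendant carries fewer than $z$ but at least $(z-1)/2$. Hence there are vertices $t_0,\dots,t_n$ such that $t_n$ is the root, $t_{j-1}$ is a descendant of $t_j$, and some $\pi_j\in\Omega$ lies in the subtree at $t_j$ but not in the subtree at $t_{j-1}$.

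We regard the value at each $t_j$ as a member of $B^k$, adding unconstrained coordinates if necessary. Let $a$ list the constants of $\Omega$, with one entry for each occurrence, and let $x$ be a matching tuple of variables.

For $j<l$, consider the subtree at $t_l$ without the proper descendants of $t_j$. Let the pp-formula $\varphi_{jl}(y,y',x)$ say that this part of $T$ has a realisation with $y$ at $t_j$ and $y'$ at $t_l$, in which every member of $\Omega$ located in this part, but not at $t_j$, takes the value given by $x$. Put
\[
S_{jl}=\{(y,y')\mid\varphi_{jl}(y,y',a)\},\qquad R_{jl}=\{(y,y')\mid\exists x\,\varphi_{jl}(y,y',x)\}.
\]
For $j<l<l'$ we have $S_{jl}\circ S_{ll'}=S_{jl'}$ and $R_{jl}\circ R_{ll'}=R_{jl'}$.

Let $U_j$ be the set of values at $t_j$ of those realisations of the subtree at $t_j$ that obey all members of $\Omega$ in it. Then $U_j+S_{jl}=U_l$ and $U_n=\emptyset$.

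By the minimality of $\Omega$, for each $i\in[n]$ some realisation of $T$ obeys $\Omega\setminus\{\pi_i\}$. Let $s^i_j$ be its value at $t_j$. Then $(s^i_j,s^i_l)\in R_{jl}$ for all $j<l$, and $(s^i_j,s^i_l)\in S_{jl}$ unless $j<i\le l$. Also $s^i_j\in U_j$ for $j<i$.

\smallskip\noindent\emph{Step 3: bounding the number of parameters.}
Going backwards, we define sets $V_j\subseteq B^k$ disjoint from $U_j$, each definable over a $d$-tuple $a_j$ of entries of $a$. Start with $V_n=B^k$. The set of $S_{j-1,j}$-predecessors of members of $V_j$ is definable over $a$ and disjoint from $U_{j-1}$. Let $V_{j-1}$ be a superset of it as provided by $d$-separation. By construction,
\begin{equation}\label{eq:closed}
(y,y')\in S_{jl}\ \text{ and }\ y'\in V_l\quad\Longrightarrow\quad y\in V_j.
\end{equation}
It follows that $s^i_j\in V_j$ if and only if $j\ge i$.

\smallskip\noindent\emph{Step 4: making the path uniform.}
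Let $\gamma$ range over $\Aut(\bB)$, and put
\begin{align*}
\mathsf V_j&=\{\gamma(y,a_j)\mid y\in V_j\},\\
\mathsf P_{jl}&=\bigl\{\gamma\bigl(((y,a_j),(z,a_j)),\ ((y',a_l),(z',a_l))\bigr)\bigm| (y,y'),(z,z')\in S_{jl}\bigr\}.
\end{align*}
The relation $\mathsf P_{jl}$ is pp-definable without parameters, since we can quantify $x$ over the orbit of $a$. As $V_j$ is definable over $a_j$, we have $(y,a_j)\in\mathsf V_j$ if and only if $y\in V_j$.

Colour each pair $j<l$ from $[n]$ by $(\mathsf V_j,\mathsf V_l,R_{jl},\mathsf P_{jl})$, and take a monochromatic set $j_0<j_1<j_2<j_3$. On this set the relations have common values $\mathsf V$, $\mathsf R$ and $\mathsf P$. Conditions (a) and (b) of Lemma~\ref{lem:moving} follow from the composition laws in Step~2 and from $S_{jl}\subseteq R_{jl}$.

To check (c), write $\varphi=\varphi_{j_0j_1}$ and let $y,w,z$ and $y',w',z'$ be the first components of the points involved. For some $\gamma$ and some tuple $b$ we have
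\[
\varphi(y,y',\gamma a),\qquad\varphi(w,w',b),\qquad\varphi(z,z',\gamma a),
\]
and the two twins have second components $\gamma a_{j_0}$ and $\gamma a_{j_1}$. Applying $D_i$ and~\eqref{eq:mid} gives
\[
\varphi\bigl(D_i(y,w,z),\,D_i(y',w',z'),\,e\gamma a\bigr).
\]
The new points have second components $e\gamma a_{j_0}$ and $e\gamma a_{j_1}$. Since $e\gamma$ agrees on $a$ with an automorphism, (c) follows.

For $\iota=0,\dots,3$ put $u_\iota=(s^{j_2}_{j_\iota},a_{j_\iota})$ and $w_\iota=(s^{1}_{j_\iota},a_{j_\iota})$. By Step~2 these points satisfy the remaining hypotheses of Lemma~\ref{lem:moving}. So there is an $\mathsf S$-path from $u_0$ to $u_3$. By~\eqref{eq:closed}, every $\mathsf S$-predecessor of a member of $\mathsf V$ is in $\mathsf V$. But $u_3\in\mathsf V$ and $u_0\notin\mathsf V$ by Step~3, a contradiction.
\end{proof}

\subsection{All constants admit separation}

A set with at most $k$ elements is trivially $k$-separating. We now use Proposition~\ref{prop:pins} for such sets to show that the whole domain is separating. The point is to exchange the roles of parameters and variables.

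\begin{lemma}\label{lem:helly}
There is a number $h$ such that, for every tuple $a$, every family of subsets of $B^k$ definable over $a$ with empty intersection has a subfamily of size at most $h$ with empty intersection.
\end{lemma}

\begin{proof}
The family is finite, and we may assume that its members $U_i$ are nonempty. Let $\varphi_i(y,a)$ define $U_i$, and let the pp-formula $\omega(x)$ define the orbit of $a$. Consider the ordinary instance obtained from
\[
\omega(x)\wedge\bigwedge_i\varphi_i(y_i,x)
\]
by treating the quantified variables as new variables, where the $y_i$ are disjoint $k$-tuples of variables.

Fix $b\in B^k$. The pins expressing $y_i=b$ for all $i$ are infeasible. Indeed, given a solution obeying them, an automorphism sending the value of $x$ to $a$ would send $b$ into every $U_i$. These pins use at most $k$ constants. By Proposition~\ref{prop:pins}, there is a set $I_b$ of at most $N(k)$ indices such that the pins $y_i=b$ with $i\in I_b$ are infeasible.

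The set $\bigcap_{i\in I_b}U_i$ misses the orbit of $b$. For suppose that it contains $\gamma b$. Put $x=a$, put $y_i=\gamma b$ for $i\in I_b$, and choose any $y_i\in U_i$ for the other indices. This extends to a solution, whose image under $\gamma^{-1}$ obeys the infeasible pins.

Now take the union of the sets $I_b$ over one representative $b$ of each orbit. Thus $h$ can be taken to be $N(k)$ times the number of orbits of $k$-tuples.
\end{proof}

\begin{lemma}\label{lem:sep}
The set $B$ is $h^2r$-separating.
\end{lemma}

\begin{proof}
Let $U,V\subseteq B^k$ be disjoint and definable over $a$. For a subtuple $a'$ of $a$, let $V_{a'}$ be the union of the orbits over $a'$ that meet $V$. This set is definable over $a'$: in a definition of $V$, quantify the parameters over the orbit of $a$ over $a'$.

Let $u\in U$. Consider the orbits of $u$ over the subtuples of $a$ of length at most $r$. By (L1), their intersection is the orbit of $u$ over $a$, which misses $V$. By Lemma~\ref{lem:helly}, at most $h$ of them have an intersection that misses $V$. Joining the corresponding subtuples gives a subtuple $a'$ of length at most $hr$ with $u\notin V_{a'}$.

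So $U$ misses the intersection of all $V_{a'}$ with $a'$ of length at most $hr$. By Lemma~\ref{lem:helly} again, it misses the intersection $V'$ of at most $h$ of them. This $V'$ contains $V$ and is definable over at most $h^2r$ entries of $a$.
\end{proof}

Proposition~\ref{prop:pins} now applies to all sets of pins, and this yields the result of the section.

\begin{theorem}\label{thm:strict}
The structure $\bB$ has a quasi near-unanimity polymorphism. Its arity can be bounded by a computable function of $r$ and the number of orbits of $r$-tuples.
\end{theorem}

\begin{proof}
Let $n=N(h^2r)+1$, and let $F\subseteq B$ be finite. Consider the ordinary instance with variable set $F^n$ whose constraints are the relations holding on $F^n$ in $\bB^n$. Pin a tuple to $b$ whenever all its entries, with at most one exception, equal $b$. Each of the $n$ projections is a solution, and each pin is violated by at most one projection. So no set of fewer than $n$ pins is infeasible. By Proposition~\ref{prop:pins} and Lemma~\ref{lem:sep}, some solution obeys all pins.

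Form the quotient of $\bB^n$ that identifies each tuple $(b,\dots,b,b',b,\dots,b)$ with $(b,\dots,b)$. We have shown that all its finite substructures map homomorphically to $\bB$. Since $\bB$ is $\omega$-categorical, the standard compactness argument~\cite{Book} gives a homomorphism from the whole quotient to $\bB$. This is an $n$-ary quasi near-unanimity polymorphism.

By (L1), the number of orbits of tuples of any length is bounded effectively in terms of that length, $r$ and the number of orbits of $r$-tuples. Hence $N(d)$, $h$ and $n$ are bounded effectively as well.
\end{proof}

\section{The Condition on the Core Is Necessary}\label{sec:necessary}

We drop the standing assumptions. The first proposition is the familiar decomposition argument for near-unanimity operations.

\begin{proposition}\label{prop:converse}
An $\omega$-categorical core with an $n$-ary quasi near-unanimity polymorphism is $n$-local.
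\end{proposition}

\begin{proof}
After composing the polymorphism $f$ with an automorphism, we may assume that $f(b,\dots,b)=b$ for all $b$ in any prescribed finite set. Below this set consists of the values of $s$. By Theorem~\ref{thm:cores}, $f$ preserves all orbits. We prove (L1) and (L2) by induction on $|V|$. Both are trivial for $|V|\le n$, so choose distinct $x,v_1,\dots,v_n\in V$.

For (L1), the induction hypothesis gives tuples $t_i$ in the orbit of $t$ that agree with $s$ outside $v_i$. Then $s=f(t_1,\dots,t_n)$ is in the orbit of $t$.

For (L2), take tuples $s$ on $V\setminus\{x\}$ and $s_i$ on $V\setminus\{v_i\}$ that realise the prescribed orbits. By (L1), we may assume that $s_i$ agrees with $s$ on $V\setminus\{x,v_i\}$. Extend $s$ by $s(x)=f(s_1(x),\dots,s_n(x))$. For $|W|\le n$, each $s_i|_{W\setminus\{v_i\}}$ extends to some $t_i\in O_W$. Then $s|_W=f(t_1,\dots,t_n)\in O_W$.
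\end{proof}

Quasi J\'onsson operations alone do not force the core to be local.

\begin{proposition}\label{prop:henson}
There is a homogeneous digraph that is preserved by a chain of four quasi directed J\'onsson operations and whose CSP is undecidable.
\end{proposition}

\begin{proof}
An oriented graph is a digraph without loops and $2$-cycles. Henson~\cite{Henson} found an infinite set of finite tournaments none of which embeds into another. For each subset $\mathcal T$ of this set there is a homogeneous oriented graph $\bH$ that omits $\mathcal T$ and embeds every countable oriented graph omitting $\mathcal T$. Different subsets give different CSPs, so some of these CSPs are undecidable, as observed in~\cite{BN}. We show that every such $\bH$ has the required chain.

Take four disjoint copies of $\bH^3$, writing $(i;a,b,c)$ for the elements of the $i$-th copy. Identify elements as \eqref{eq:first}--\eqref{eq:last} prescribe, and call the quotient digraph $\mathbb G$. We need a homomorphism $\mathbb G\to\bH$. The vertices of $\mathbb G$ are of three kinds:
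\begin{itemize}
\item the \emph{diagonal} classes $\Delta_a$, consisting of all $(i;a,b,a)$, $(1;a,a,b)$ and $(4;b,a,a)$;
\item the pairs $\{(i;a,b,b),(i+1;a,a,b)\}$ with $a\ne b$;
\item singletons.
\end{itemize}
Let $\pi$ and $\pi'$ send $\Delta_a$ to $a$, and send any other vertex to its first and its third coordinate in $\bH^3$, respectively. The map $\pi$ is the first projection on copies $1,2,3$, and $\pi'$ is the third projection on copies $2,3,4$. They agree on diagonal vertices, so both preserve all arcs between such vertices. Hence $\pi$ can fail only on an arc with a non-diagonal end that meets copy $4$. Likewise, $\pi'$ can fail only on an arc with a non-diagonal end that meets copy $1$.

A non-diagonal vertex meeting copy $1$ lies within copies $1$ and $2$, and one meeting copy $4$ lies within copies $3$ and $4$. Two such vertices are distinct and not adjacent. So on every set of pairwise adjacent vertices, including every one-element set, $\pi$ or $\pi'$ is a homomorphism to $\bH$. A homomorphism from a tournament to an oriented graph is an embedding. It follows that $\mathbb G$ is an oriented graph omitting $\mathcal T$, and therefore it embeds into $\bH$.
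\end{proof}

\section{Main Result}\label{sec:main}

It remains to combine the preceding sections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g$ and $g'$ be homomorphisms in opposite directions between two structures. The assignment $f\mapsto g(f(g'(x_1),\dots,g'(x_n)))$ carries polymorphisms of one structure to polymorphisms of the other, and it preserves all identities in Definition~\ref{def:ops}. By Theorem~\ref{thm:cores} we may therefore assume that $\bB$ is a core.

Suppose that item~2 holds. By Observation~\ref{obs:local}, $\bB$ is $r$-local for some $r$, which we take at least as large as all its arities. By Theorem~\ref{thm:directed}, $\bB$ is preserved by a chain of quasi directed J\'onsson operations. So the standing assumptions of Sections~\ref{sec:bw} and~\ref{sec:strict} hold, and Theorem~\ref{thm:strict} gives item~1.

Suppose that $\bB$ has an $n$-ary quasi near-unanimity polymorphism $f$. For $i\in[n]$ put $D_i(x,y,z)=f(x,\dots,x,y,z,\dots,z)$, with $y$ in position $n+1-i$. These operations satisfy \eqref{eq:first}--\eqref{eq:last}, so Theorem~\ref{thm:directed} gives a chain of quasi J\'onsson polymorphisms. The condition on the core follows from Proposition~\ref{prop:converse} and Observation~\ref{obs:local}.

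Finally, the digraph of Proposition~\ref{prop:henson} has a chain of quasi J\'onsson polymorphisms by Theorem~\ref{thm:directed}. Its CSP is undecidable, so by Theorem~\ref{thm:BD}, applied to its core, it has no quasi near-unanimity polymorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barto} L.~Barto. Finitely related algebras in congruence distributive varieties have near unanimity terms. \emph{Canadian Journal of Mathematics} 65(1):3--21, 2013.

\bibitem{BKa} L.~Barto and A.~Kazda. Deciding absorption. \emph{International Journal of Algebra and Computation} 26(5), 2016. arXiv:1512.07009.

\bibitem{BK} L.~Barto and M.~Kozik. Congruence distributivity implies bounded width. \emph{SIAM Journal on Computing} 39(4):1531--1542, 2009.

\bibitem{Cores} M.~Bodirsky. Cores of countably categorical structures. \emph{Logical Methods in Computer Science} 3(1), 2007.

\bibitem{Book} M.~Bodirsky. \emph{Complexity of Infinite-Domain Constraint Satisfaction}. Cambridge University Press, 2021.

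\bibitem{BD} M.~Bodirsky and V.~Dalmau. Datalog and constraint satisfaction with infinite templates. \emph{Journal of Computer and System Sciences} 79(1):79--100, 2013.

\bibitem{BN} M.~Bodirsky and J.~Ne\v{s}et\v{r}il. Constraint satisfaction with countable homogeneous templates. \emph{Journal of Logic and Computation} 16(3):359--373, 2006.

\bibitem{Brady} Z.~Brady. Notes on CSPs and polymorphisms. arXiv:2210.07383, 2022.

\bibitem{Bulatov} A.~Bulatov. A dichotomy theorem for nonuniform CSPs. In \emph{Proceedings of FOCS}, 319--330, 2017.

\bibitem{DW} L.~Dorochko and M.~Wrona. Constraint satisfaction problems over finitely bounded homogeneous structures: a dichotomy between FO and L-hard. arXiv:2601.22691, 2026.

\bibitem{FV} T.~Feder and M.~Vardi. The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory. \emph{SIAM Journal on Computing} 28(1):57--104, 1998.

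\bibitem{GM} G.~Gyenizse and M.~Mar\'oti. Quasiorder lattices of varieties. \emph{Algebra Universalis} 79, 2018.

\bibitem{Henson} C.~W. Henson. Countable homogeneous relational structures and $\aleph_0$-categorical theories. \emph{Journal of Symbolic Logic} 37(3):494--500, 1972.

\bibitem{KKMM} A.~Kazda, M.~Kozik, R.~McKenzie and M.~Moore. Absorption and directed J\'onsson terms. arXiv:1502.01072, 2015.

\bibitem{NP} T.~Nagy and M.~Pinsker. Strict width for constraint satisfaction problems over homogeneous structures of finite duality. arXiv:2402.09951, 2024.

\bibitem{NPW} T.~Nagy, M.~Pinsker and M.~Wrona. New sufficient algebraic conditions for local consistency over homogeneous structures of finite duality. arXiv:2502.02090, 2025.

\bibitem{Wrona} M.~Wrona. Quasi directed J\'onsson operations imply bounded width (for fo-expansions of symmetric binary cores with free amalgamation). arXiv:2402.16540, 2024.

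\bibitem{Zhuk} D.~Zhuk. A proof of the CSP dichotomy conjecture. \emph{Journal of the ACM} 67(5), 2020.

\end{thebibliography}

\end{document}
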